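\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{question}[lem]{Question}
\theoremstyle{definition}
\newtheorem{df}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{egs}[lem]{Examples}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\simZ}{\widetilde{Z}}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\ord}{ord}

\title{Rational covers of very general K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a very general K3 surface of genus $g\geq 58$ is not the target
of any dominant rational map from a K3 surface whose degree $d>1$ is squarefree
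and prime to $2g-2$. Nothing is assumed about the monodromy group or the branch
curve, and Hodge theory alone excludes none of these degrees.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A dominant rational map between Calabi-Yau manifolds of the same dimension is
\'etale wherever it is defined, so all its ramification lies above its
indeterminacy locus. We ask when such maps exist, using the terminology of
Verni \cite{Ver}.

\begin{df}
A \emph{rational cover} is a dominant rational map $f\colon Y\dashrightarrow X$
with $\dim Y=\dim X$. It is \emph{Calabi-Yau} if $Y$ is smooth and projective
with trivial canonical bundle. Its \emph{monodromy group} $\Mon(f)$ is the
Galois group of the Galois closure of $\C(Y)/\C(X)$, acting on a general fiber.
\end{df}

\begin{egs}
Calabi-Yau rational covers of K3 surfaces arise as quotients of K3 or abelian
surfaces by finite symplectic groups, from isogenies of abelian surfaces, and
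from isogenies of elliptic fibrations. In all these cases the target has Picard
rank at least two. In dimension four, Voisin's self-map of the variety of lines
of a cubic fourfold \cite{Voi} is an example in Picard rank one.
\end{egs}

\subsection{Motivation}

Verni shows in \cite{Ver} that a hyper-K\"ahler fourfold with $b_2=23$ and
Picard rank one has no nontrivial Calabi-Yau \emph{Galois} cover. The same holds
for a K3 surface of Picard rank one, as the preimage of the branch curve would
be both ample and exceptional. Voisin's map shows that such statements can fail
without the Galois hypothesis, and the first case to understand is that of
surfaces.

\begin{question}\label{quest}
Does a very general polarized K3 surface admit a Calabi-Yau rational cover of
degree $d>1$?
\end{question}

A cover of degree $d$ gives an embedding of Hodge lattices
$T(X)(d)\hookrightarrow T(Y)$. The problem of realizing such Hodge-theoretic
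isogenies by rational maps goes back to Shafarevich and Nikulin \cite{Nik}, and
Boissi\`ere, Sarti and Veniani \cite{BSV} studied the lattice theory of the
prime degree case. For self-maps, Dedieu \cite{Ded} found numerical restrictions
and related the question to the irreducibility of Severi varieties. Chen's
preprint \cite{Che} announces a negative answer for self-maps, though this is
still listed as a problem in \cite[Problem 8]{Rep}. A self-map of a very general
K3 surface has square degree, so these works do not concern the degrees treated
here.

\subsection{Main results}

Our main result answers Question \ref{quest} for a set of degrees of positive
density, which contains all primes not dividing $2g-2$.

\begin{thm}\label{thm_main}
Let $X$ be a very general polarized K3 surface of genus $g$. Suppose that
$g\geq 58$, or that $g-1$ is divisible by a prime power $\geq 9$. Then $X$ has
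no Calabi-Yau rational cover whose degree $d>1$ is squarefree and prime to
$2g-2$.
\end{thm}

For each of these degrees there does exist a K3 surface $Y$ with a Hodge
embedding $T(X)(d)\hookrightarrow T(Y)$ (Remark \ref{rmk_hodge}). We do not
settle Question \ref{quest} in the other degrees; in particular, we prove
nothing about self-maps.

The theorem follows from two incompatible estimates. For a rational cover
$f\colon Y\dashrightarrow X$ of K3 surfaces of Picard rank one, and $H$ ample on
$X$, set
\[\nu(f):=\sqrt{(f^*H)^2/H^2},\]
where $f^*H$ is taken in the N\'eron-Severi group of $Y$.

\begin{thm}\label{thm_upper}
Let $f\colon Y\dashrightarrow X$ be a rational cover of degree $d\geq2$ between
K3 surfaces of Picard rank one. If $\Mon(f)$ is $2$-transitive or $d$ is prime,
then
\[\nu(f)<17\,d^{3/2}.\]
\end{thm}

\begin{thm}\label{thm_lower}
Let $X$ be a very general polarized K3 surface of genus $g\geq 2$, and let
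$f\colon Y\dashrightarrow X$ be a Calabi-Yau rational cover whose degree $d>1$
is squarefree and prime to $2g-2$. Then $\Mon(f)$ contains a $d$-cycle, and there
are coprime positive integers $a\leq b$ with $ab=g-1$ such that
\[\nu(f)>2b\,d^{3/2}.\]
\end{thm}

For Theorem \ref{thm_upper} we apply the Hodge index theorem to the fiber square
of the cover. This idea comes from Kulikov's work on Chisini's conjecture
\cite{Kul}, where the branch curve has only nodes and cusps; see also
\cite{Nor}. The main work here is to allow arbitrary singularities and
ramification while keeping the exponent $3/2$.

For Theorem \ref{thm_lower} we specialize $X$ and $Y$ to Inose surfaces. These
carry two elliptic fibrations, with frame lattices $E_8^2$ and $D_{16}^+$. We
arrange that the polarization of $X$ has small degree on the fibers of the
first, and that of $Y$ on the fibers of the second. A further degeneration, of
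type II, then forces $\nu(f)$ to be large. Type II degenerations were applied to
self-maps in \cite{Che}; we use no result of that paper.

\subsection{Overview}

Section \ref{sec_upper} proves Theorem \ref{thm_upper}. Section
\ref{sec_lattice} puts the action of a cover of squarefree degree on cohomology
into a normal form. Section \ref{sec_inose} studies rational covers between
degenerating Inose surfaces. Section \ref{sec_end} proves Theorems
\ref{thm_lower} and \ref{thm_main}.

\subsection{Conventions}

We work over $\C$ unless stated otherwise. A polarization of genus $g$ is a
primitive ample class of square $2g-2$. We write $\Fcal_g$ for the irreducible
coarse moduli space of K3 surfaces with a primitive nef class $H$ of square
$2g-2$, or equivalently of their projective models with rational double points.
Its points correspond to the Hodge isometry classes of the pairs $(H^2(X,\Z),H)$.

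The lattices $E_8$ and $D_{16}^+$ are negative definite, $U$ is the hyperbolic
plane, and $L(m)$ is $L$ with its form multiplied by $m$. For a rational cover
of degree $d$ between K3 surfaces, $f^*\colon T(X)\to T(Y)$ multiplies the form
by $d$, and $f_*f^*=d$ on $T(X)$; see \cite[Section 2.1]{Ver}. If $X$ has Picard
rank one, then $T(X)$ has rank $21$. Hence every surface of Kodaira dimension
zero dominating $X$ is birational to a K3 surface of Picard rank one.
Intersection numbers on normal surfaces are those of Mumford.

\section{Proof of Theorem \ref{thm_upper}}\label{sec_upper}

Throughout this section $f\colon Y\dashrightarrow X$ is a rational cover of K3
surfaces of degree $d\geq 2$. The remaining hypotheses are only used in
Section \ref{sec_index}.

\subsection{The finite model}

Let $F\colon Z\to X$ be the normalization of $X$ in $\C(Y)$. The $2$-form
$\sigma$ of $X$ pulls back to a nowhere vanishing form on $Y$, so $f$ is \'etale
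where it is defined. Thus $Y\dashrightarrow Z$ contracts no curve, and its
inverse is a morphism $\tau\colon Z\to Y$. The ramification curves of $F$ and
the exceptional curves of $\tau$ coincide, both being the curves along which
$F^*\sigma$ vanishes. Let $\Ecal$ be the set of these curves. It is not empty,
because $X$ is simply connected.

Let $\simZ\to Z$ be the minimal resolution. It is an iterated blow-up of $Y$,
and each of its exceptional $(-1)$-curves belongs to $\Ecal$. For $E\in\Ecal$,
the symbol $E^2$ always denotes the self-intersection on $\simZ$. For a curve
$G$ on a blow-up of $Y$, put $a_G:=1+\ord_G(f^*\sigma)$. The ramification index
of $F$ along $E\in \Ecal$ is $e_E=a_E$.

For $z$ in the exceptional locus of $\tau$, let $n_z$ be the local degree of $F$
at $z$, and let $e_z$ be the largest $e_E$ with $z\in E$. Then $n_z\geq e_z$,
with equality for all but finitely many $z$.

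\begin{lem}\label{lem_euler}
We have $\sum_{E\in\Ecal} e_E+\sum_z(n_z-e_z)\leq 24(d-1)$.
\end{lem}
\begin{proof}
Let $Z_k\subset Z$ be the closed set where the local degree is at least $k$.
The local degrees in each fiber add up to $d$, so
\[24d=\chi(Z)+\sum_{k\geq2}\chi(Z_k),\qquad \chi(Z)=24+|\Ecal|.\]
The exceptional locus of $\tau$ is obtained from a forest of smooth rational
curves by collapsing subtrees. So a closed subset of it consisting of $c$ curves
and $i$ isolated points has Euler characteristic at least $c+i$. For $k\geq2$,
the curves of $Z_k$ are those with $e_E\geq k$, and its isolated points are
those with $e_z<k\leq n_z$. Summing over $k$ gives the claim.
\end{proof}

\begin{lem}\label{lem_selfint}
We have $\sum_{E\in\Ecal}e_E(-E^2)\leq2\sum_{E\in\Ecal}e_E$.
\end{lem}
\begin{proof}
Consider any iterated blow-up of $Y$ and any set $\Ecal$ of exceptional curves
containing all the exceptional $(-1)$-curves. We prove
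$\Psi:=\sum_{E\in\Ecal}a_E(-E^2-2)\leq0$ by induction on the number of blow-ups.
The last exceptional curve $E_0$ meets at most two others, and $a_{E_0}$ is at
least the sum of their numbers $a_G$. Contract $E_0$, remove it from $\Ecal$,
and add to $\Ecal$ any neighbour which becomes a $(-1)$-curve. Removing $E_0$
raises $\Psi$ by $a_{E_0}$, and each neighbour $G$ lowers it by at most $a_G$.
So $\Psi$ does not decrease.
\end{proof}

\subsection{Local deck transformations}

Let $E\in\Ecal$ and let $x$ be a point of $E\subset\simZ$. We denote by
$m_{E,x}\geq1$ the vanishing order at $x$ of the restriction to $E$ of a general
local coordinate of $X$ centered at the image of $x$. We call $x$ a
\emph{corner} if it lies on another exceptional curve of $\simZ\to Y$. We call it
\emph{special} if it is a corner or $m_{E,x}\geq2$. Put
\[\kappa_E:=-E^2+\sum_{x\text{ special}}m_{E,x},\qquad
\kappa:=\sum_{E\in\Ecal}(e_E-1)\kappa_E .\]
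Let $\Sigma$ be the normalization of the union of the components of
$Z\times_XZ$ other than the diagonal, and let $p_1,p_2\colon\Sigma\to Z$ be the
projections. They are finite of degree $d-1$.

\begin{lem}\label{lem_deck}
For each $E\in\Ecal$ and each $e_E$-th root of unity $\zeta\neq1$, there is a
curve $R_{E,\zeta}\subset\Sigma$ which both projections map birationally onto
$E$, and which satisfies $R_{E,\zeta}^2\geq-\kappa_E$. These curves are pairwise
distinct.
\end{lem}
\begin{proof}
Write $e=e_E$. Near a point of $E$ which is not special, the map to $X$ is
$(s,y)\mapsto(s,y^e)$ in suitable coordinates. There it has a unique local deck
transformation $j_\zeta$ fixing $E$ and acting by $\zeta$ on its normal bundle.

Let $x$ be special and $m=m_{E,x}$. Choose coordinates $(s,y)$ at $x$ such that
$E=\{y=0\}$ and the exceptional locus lies in $\{sy=0\}$. Choose coordinates
$(g,h)$ on $X$ with $g|_E$ of order $m$. The Jacobian of $(g,h)$ is a unit times
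$s^ry^{e-1}$, for some $r\geq 0$. Blow up $m$ times at the point of $E$ above $x$,
so that $y=s^my_1$. Near $s=y_1=0$, the function $g$ is now a unit times $s^m$,
and after changing $s$ we may assume $g=s^m$. Then $\partial h/\partial y_1$ is
a unit times $s^qy_1^{e-1}$, for some $q\geq 0$. After multiplying $y_1$ by a unit
we obtain
\[(g,h)=\bigl(s^m,\ h_0(s)+s^qy_1^e\bigr).\]
Hence $j_\zeta$ extends to this point as $(s,y_1)\mapsto(s,\zeta y_1)$.

Doing this at all special points, we obtain a blow-up $Z_E$ of $\simZ$ on which
$E$ has self-intersection $-\kappa_E$, and on which $j_\zeta$ is defined in a
neighbourhood of $E$. Let $\Sigma_E$ be the normalization of $Z_E$ in the
function fields of $\Sigma$, via $p_1$. The pair $(\mathrm{id},j_\zeta)$ gives a
section of the finite map $\Sigma_E\to Z_E$ over this neighbourhood. Since
$\Sigma_E$ is normal, the section is an open embedding, so it maps $E$ to a curve
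of self-intersection $-\kappa_E$. Let $R_{E,\zeta}$ be the image of this curve
under the birational morphism $\Sigma_E\to\Sigma$. Pushing forward can only
increase the self-intersection. Finally, different $\zeta$ give different sheets
of $p_1$ over a general point of $E$.
\end{proof}

\begin{prop}\label{prop_kappa}
We have $\kappa\leq288(d-1)$.
\end{prop}
\begin{proof}
Let $z\in Z$ be the image of a special point, and put
$s_z:=\sum(e_E-1)m_{E,x}$, summed over the pairs $(E,x)$ with $x$ above $z$.
Choose a blow-up $Z^+$ of $\simZ$ above $z$ on which the maximal ideal of $F(z)$
becomes $\mathcal O(-W)$ near the fiber over $z$. Write $W=\sum w_GG$. A general
local coordinate $g$ at $F(z)$ has divisor $W+D$, where $D$ is its strict
transform. Then
\[n_z=-W^2=D\cdot W,\qquad s_z=\sum_{E\in\Ecal}(e_E-1)\,E\cdot W.\]
If a component $G$ of $W$ meets $D$, then it dominates the exceptional curve of
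the blow-up of $X$ at $F(z)$, with ramification index $w_G$. Therefore
\begin{equation}\label{eq_dicritical}
a_G=2w_G\qquad\text{whenever } D\cdot G>0.
\end{equation}

\emph{First kind: $z$ is the image of a corner.} The cycle $W$ is exceptional
over the smooth surface $Y$, so $p_a(W)\leq0$, that is,
$K_{Z^+}\cdot W\leq n_z-2$. On the other hand, \eqref{eq_dicritical} gives
\[K_{Z^+}\cdot W=s_z-\sum_G(a_G-1)\,D\cdot G\geq s_z-2n_z .\]
Thus $s_z\leq3n_z$. A curve $E$ has at most two corners when it is created, and
each later blow-up on it adds at most one. So it has at most $1-E^2$ corners.
By Lemma \ref{lem_selfint}, the sum of $e_z$ over the points of the first kind
is at most $3\sum e_E$. Summing over these points, we get
\begin{equation}\label{eq_first}
\sum s_z\leq9\sum_{E}e_E+3\sum(n_z-e_z).
\end{equation}

\emph{Second kind: $z$ is not the image of a corner.} Now $Z$ is smooth at $z$,
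and $z$ lies on a single curve $E=\{y=0\}$ of $\Ecal$, which is smooth there.
Write $e=e_E$. Then $s_z=(e-1)m$ with $m\geq2$. Let $c_G$ be the log discrepancy
of $G$ over $Z$, so that $a_G=c_G+(e-1)\ord_G(y)$, and put
$c=\sum_G c_G\,D\cdot G$. Since $m=\sum_G\ord_G(y)\,D\cdot G$, equation
\eqref{eq_dicritical} gives
\[2n_z=c+(e-1)m.\]
We have $c_G>\ord_G(y)$, hence $c>m$ and $2n_z>em$. If $m\geq3$, this gives
$n_z-e>em/6$.

If $m=2$, it gives $n_z-e\geq1$. Moreover $g$ has multiplicity at most $2$ at
$z$, so $w_G=\ord_G(g)\leq2c_G$ and $n_z\leq2c$. It follows that
$3n_z\geq4(e-1)$, whence $e-1\leq3(n_z-e)+3\leq6(n_z-e)$. In both cases,
\begin{equation}\label{eq_second}
s_z\leq12(n_z-e_z).
\end{equation}

Combining Lemma \ref{lem_selfint} with \eqref{eq_first} and \eqref{eq_second},
we obtain
\[\kappa\leq11\sum_Ee_E+12\sum_z(n_z-e_z).\]
We conclude by Lemma \ref{lem_euler}.
\end{proof}

\subsection{The Hodge index theorem on the fiber square}\label{sec_index}

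Assume now the hypotheses of Theorem \ref{thm_upper}. Let $A$ and $C$ be the
pull-backs to $Z$ of the real ample classes of square $1$ on $Y$ and $X$
respectively. With $\nu=\nu(f)$, we have
\[A^2=1,\qquad C^2=d,\qquad A\cdot C=\nu,\qquad F^*F_*A=\nu C.\]
On $\simZ$ write $C=\nu A-\sum b_iE_i^*$, where the $E_i^*$ are the total
transforms of the exceptional curves. As $C$ is nef, $b_i\geq0$. Put
\[\beta:=K_{\simZ}\cdot C=\sum_ib_i=\sum_{E\in\Ecal}(e_E-1)\,C\cdot E>0.\]
Then
\begin{equation}\label{eq_nu_beta}
0<\nu^2-d=\sum b_i^2\leq\beta^2.
\end{equation}

For a component $S$ of $\Sigma$, let $k_S$ be its degree over $Z$, which is the
same for both projections. Let $Q_S$ be the sum of the curves $R_{E,\zeta}$ lying
on $S$, let $\kappa_S$ be the sum of the corresponding $\kappa_E$, and put
$\beta_S=C\cdot Q_S$. Then $\sum k_S=d-1$, $\sum\kappa_S=\kappa$ and
$\sum\beta_S=\beta$. Lemma \ref{lem_deck} gives $Q_S^2\geq-\kappa_S$.

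\begin{lem}\label{lem_equi}
For each $S$, we have $\beta_S=k_S\beta/(d-1)$.
\end{lem}
\begin{proof}
The components $S$ correspond to the orbits of $\Mon(f)$ on ordered pairs of
distinct points of a general fiber, and the orbit of $S$ has $dk_S$ elements.
If $\Mon(f)$ is $2$-transitive, there is nothing to prove. Otherwise $d$ is
prime. By Burnside's theorem \cite[Theorem 11.7]{Wie}, $\Mon(f)$ is then a group
of affine transformations of $\mathbb F_d$ containing the translations. So the
orbit of $S$ consists of the pairs whose difference lies in a given set of $k_S$
elements.

Let $\gamma$ be the local monodromy around a component of the branch curve. The
curves $R_{E,\zeta}$ above this component account for the pairs of distinct
points lying in a common cycle of $\gamma$. All nontrivial cycles of $\gamma$ have
the same length, so all these pairs contribute equally to $\beta$. Moreover, each
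nonzero difference occurs equally often among them. This is clear if $\gamma$ is
a translation. Otherwise, the set of pairs is stable under all homotheties
centered at the fixed point of $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_upper}]
Put $\mu=\nu^2/d-1>0$ and $A_i=p_i^*A$. Define $\varepsilon_S$ by the equation
$A_1\cdot A_2=k_S(1+\mu\varepsilon_S)$ on $S$. These intersection numbers add up
to $A\cdot F^*F_*A-A^2=\nu^2-1$, so
\[\sum_Sk_S\varepsilon_S=d.\]
Fix $S$ and let $D=C+(\beta_S/\kappa_S)Q_S$. Both maps to $Y$ contract $Q_S$.
Hence
\begin{gather*}
D^2\geq k_Sd+\beta_S^2/\kappa_S,\qquad D\cdot(A_1+A_2)=2k_S\nu,\\
(A_1+A_2)^2=2k_S(2+\mu\varepsilon_S)>0.
\end{gather*}
The Hodge index theorem gives
\[\frac{\beta_S^2}{\kappa_S}\leq\frac{2k_S\nu^2}{2+\mu\varepsilon_S}-k_Sd
=k_Sd\,\frac{\mu(2-\varepsilon_S)}{2+\mu\varepsilon_S}.\]
Every real $\varepsilon$ satisfies
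$(2\varepsilon-1)(2-\varepsilon)\leq\varepsilon$. We deduce that
$(2\varepsilon_S-1)\beta_S^2\leq k_Sd\,\kappa_S$; this is trivial when
$\varepsilon_S\leq1/2$. Using Lemma \ref{lem_equi} and summing over $S$,
\[\kappa\geq\frac{\beta^2}{d(d-1)^2}\sum_Sk_S(2\varepsilon_S-1)
=\frac{(d+1)\beta^2}{d(d-1)^2}.\]
By \eqref{eq_nu_beta} and Proposition \ref{prop_kappa}, we conclude that
$\nu^2\leq d+288(d-1)^3<289d^3$.
\end{proof}

\section{The lattices of a cover of squarefree degree}\label{sec_lattice}

Let $N=E_8^2$, and let $d>1$ be odd and squarefree. Suppose that $N_1\subset N$
has finite index and $N_1(1/d)$ is unimodular. Then $N_1$ contains $dN$, and for
each prime $p\mid d$ its image in $N/pN$ is an isotropic subspace of dimension
$8$. Such subspaces form two families, which are exchanged by the isometries of
determinant $-1$.

\begin{lem}\label{lem_D16}
There is a sublattice $N_1\subset N$ isomorphic to $D_{16}^+(d)$. Its family can
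be prescribed independently at each prime $p\mid d$.
\end{lem}
\begin{proof}
Let $p$ be an odd prime. The lattice $E_8$ contains a copy of $E_8(p)$
\cite{CRS}, so $N$ contains a copy of $N(p)$. We claim that it also contains a
copy of $D_{16}^+(p)$. Recall that $N$ and $D_{16}^+$ are the only negative
definite even unimodular lattices of rank $16$. By Kneser's theorem they are
connected by a chain of $p$-neighbours \cite[Chapter 3]{CL}. So $N$ has a
$p$-neighbour $N^+\simeq D_{16}^+$, attached to an isotropic line in $N/pN$. Let
$P\subset N$ be the preimage of a maximal isotropic subspace containing this
line. Then $P(1/p)$ is even unimodular and $pN^+\subset P$. If
$P(1/p)\simeq D_{16}^+$, the claim holds. If $P(1/p)\simeq N$, it follows from the
inclusion $pN^+\subset P$.

Write $d=p_1\cdots p_r$, and choose successively
$N=P_0\supset P_1\supset\dots\supset P_r$, with $P_i\simeq N(p_1\cdots p_i)$ for
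$i<r$ and $P_r\simeq D_{16}^+(d)$. The family of $P_r$ at $p_i$ is decided at the
$i$-th step. At that step we can change it, by reflecting $P_i$ in a root of the
rescaled lattice $P_{i-1}$.
\end{proof}

We identify $U^2$ with $\Z^2\otimes\Z^2$, equipped with the product of the two
determinant forms. Its sublattice $\Z^2\otimes(\Z\oplus d\Z)$ is isomorphic to
$U^2(d)$.

\begin{prop}\label{prop_lattice}
Let $f\colon Y\dashrightarrow X$ be a rational cover of K3 surfaces of Picard
rank one, with ample generators $H'$ and $H$, and let $H^2=2n$. Suppose that its
degree $d>1$ is squarefree and prime to $2n$. Then there are coprime positive
integers $a\leq b$ with $ab=n$, and orthogonal decompositions
\[H^2(X,\Z)=U\oplus T_0\oplus E_8^2,\qquad
H^2(Y,\Z)=U\oplus T_0'\oplus D_{16}^+,\]
with the following properties.
\begin{enumerate}
\item In standard bases of the two planes $U$, we have $H=u_1+nu_2$ and
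$H'=au_1'+bd\,u_2'$. In particular $H'^2=2nd$.
\item We have $T_0=\Z^2\otimes\Z^2$ and $f_*T_0'=\Z^2\otimes(\Z\oplus d\Z)$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $T=H^\perp$, $T'=H'^\perp$ and $M=f_*T'$. Then $dT\subset M\subset T$ and
$M\simeq T'(d)$. For $p\mid d$, the quadratic space $T/pT$ is nondegenerate of
dimension $21$, and the image $W_p$ of $M$ in it is isotropic. If $W_p$ has
dimension $k$, the $p$-part of the discriminant group of $M(1/d)$ is
$(\Z/p)^{21-2k}$. The discriminant group of $T'$ is cyclic, so $k=10$ and $W_p$
is maximal isotropic.

Start from any decomposition $H^2(X,\Z)=U\oplus T_0\oplus N$ with $H=u_1+nu_2$
and $T_0=\Z^2\otimes\Z^2$. Then $T=T_0\oplus N\oplus\Z v$, where $v=u_1-nu_2$.
For $N_1$ as in Lemma \ref{lem_D16}, set
\begin{equation}\label{eq_model}
M_1=\bigl(\Z^2\otimes(\Z\oplus d\Z)\bigr)\oplus N_1\oplus\Z\,dv .
\end{equation}
This lattice also contains $dT$ and has maximal isotropic image in $T/pT$ for
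each $p\mid d$. The spin group of $T/pT$ acts transitively on maximal isotropic
subspaces. By strong approximation for the spin group of the indefinite lattice
$T$ \cite[Theorem 7.12]{PR}, there is $\gamma\in SO(T)$ with
\[\gamma M_1=M,\qquad\gamma\equiv1\pmod{2n}.\]
It acts trivially on the discriminant group, so it extends to an isometry of
$H^2(X,\Z)$ fixing $H$. We transport our decomposition by $\gamma$.

Applying $f_*^{-1}\gamma$ to \eqref{eq_model}, we get
$T'=T_0'\oplus D_{16}^+\oplus\Z v'$, where $T_0'$ satisfies (2) and
$v'=f^*\gamma v$ has square $-2nd$. The orthogonal complement of the unimodular
lattice $T_0'\oplus D_{16}^+$ in $H^2(Y,\Z)$ is a plane $U$. It contains the
orthogonal primitive vectors $H'$ and $v'$. So in a suitable standard basis
\[H'=a_1u_1'+a_2u_2',\qquad v'=a_1u_1'-a_2u_2',\]
with $a_1,a_2$ positive and coprime, and $a_1a_2=nd$.

It remains to distribute the primes of $d$ between $a_1$ and $a_2$. The class of
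$v'$ modulo $2n$ does not depend on $N_1$ or $\gamma$. Since
$H'+v'=2a_1u_1'$, neither does the factorization $n=\gcd(a_1,n)\gcd(a_2,n)$.

A prime $p\mid d$ divides $a_1$ if $v'\equiv-H'$ modulo $p$, and it divides $a_2$
if $v'\equiv H'$ modulo $p$. Since $f^*M=dT'$, the class of $v'$ modulo $p$ only
depends on the class of $\gamma v$ in the line $W_p^\perp/W_p$. Let
$(N_2,\gamma_2)$ be a second choice, with the opposite family at $p$. Take an
isometry $\rho$ of $N/pN$ of determinant $-1$ sending the image of $N_1$ to that
of $N_2$, and extend it by the identity to $T/pT$. Then
$\gamma_2\rho\gamma^{-1}$ preserves $W_p$ and sends $\gamma v$ to $\gamma_2v$. An
isometry preserving $W_p$ acts on $W_p^\perp/W_p$ by its determinant, which here
is $-1$. So changing the family at $p$ moves $p$ from one of the $a_i$ to the
other.

By Lemma \ref{lem_D16}, we can therefore arrange that $d$ divides whichever
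$a_i$ has the larger common factor with $n$. This gives (1).
\end{proof}

\begin{rmk}\label{rmk_hodge}
The lattice \eqref{eq_model} exists whether or not $f$ does, and
$M_1(1/d)\simeq U^2\oplus E_8^2\oplus\langle-2nd\rangle$. By the surjectivity of
the period map it is the transcendental Hodge lattice of a K3 surface $Y$. The
inclusion $dT\subset M_1$ is then a Hodge embedding
$T(X)(d)\hookrightarrow T(Y)$.
\end{rmk}

\section{Rational covers of Inose surfaces}\label{sec_inose}

\subsection{Essential valuations}

We recall the weight function of Kontsevich-Soibelman \cite{KS} and
Musta\c t\u a-Nicaise \cite{MN}. Let $K$ be the algebraic closure of $\C((t))$,
with its valuation normalized by $v(t)=1$. Let $S$ be a K3 surface over $K$, with
$2$-form $\sigma$. An extension $v$ of the valuation to $K(S)$ is
\emph{divisorial} if its residue field $\C(v)$ has transcendence degree $2$ over
$\C$. In this case, choose units $x,y$ with algebraically independent residues and
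write $\sigma=h\,dx\wedge dy$. The \emph{weight} of $v$ is $v(h)$. When it is
zero, we put $\bar\sigma=\bar h\,d\bar x\wedge d\bar y$. As the residue
characteristic is zero, these definitions do not depend on $x,y$. They are
therefore compatible with finite extensions of $K(S)$.

By a \emph{good model} of $S$ we mean a normal projective flat scheme
$\mathcal S$ over some $\C[[t^{1/r}]]$, with geometric generic fiber birational
to $S$, reduced special fiber $\mathcal S_0$ and trivial relative canonical
sheaf, such that $(\mathcal S,\mathcal S_0)$ is log canonical. Normalize $\sigma$
to generate this sheaf. Comparing $\sigma\wedge dt/t$ with
$dx\wedge dy\wedge dt/t$, one sees that the weight of $v$ is a positive multiple
of its log discrepancy for $(\mathcal S,\mathcal S_0)$. So the minimal weight is
zero, and it is attained exactly above the log canonical places. We call these
valuations \emph{essential}.

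\begin{lem}\label{lem_weight}
Let $f\colon S'\dashrightarrow S$ be a rational cover of degree $d$ between K3
surfaces over $K$ with good models. Let $v'$ be a divisorial valuation of
$K(S')$, and let $v$ be its restriction to $K(S)$.
\begin{enumerate}
\item The valuation $v'$ is essential if and only if $v$ is. In that case
$\bar\sigma$ pulls back to a nonzero constant multiple of $\bar\sigma'$.
\item The residue degrees of the extensions of $v$ add up to $d$. If $v'$ has
residue degree $d$, then the monodromy group of $\C(v')/\C(v)$ is a subgroup of
$\Mon(f)$, as a permutation group.
\end{enumerate}
\end{lem}
\begin{proof}
We have $f^*\sigma=c\sigma'$ with $c\in K^*$, so the weights of $v$ and $v'$
differ by $v(c)$. Every divisorial valuation of $K(S)$ extends, and both minimal
weights are zero. Hence $v(c)=0$, which proves (1). The value groups are $\Q$ and
the residue characteristic is zero, so there is neither ramification nor defect.
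This gives (2), the subgroup being a decomposition group.
\end{proof}

\subsection{Inose surfaces}

We use the following facts \cite{Ino,Shi,CD}. Let $E,E'$ be non-isogenous
elliptic curves with invariants $J,J'$, where $J=j/1728$. The \emph{Inose
surface} of $E\times E'$ is the K3 surface with affine equation
\[y^2=x^3-3\alpha x-2\delta+u+u^{-1},\qquad
\alpha^3=JJ',\quad\delta^2=(1-J)(1-J').\]
Over $\C$, its transcendental lattice is Hodge isometric to that of $E\times E'$,
namely $H_1(E,\Z)\otimes H_1(E',\Z)\simeq U^2$. Each of the functions $u$ and $x$
defines an elliptic fibration with a section. The orthogonal complement of the
fiber and the section in the N\'eron-Severi lattice is $E_8^2$ for $u$, and
$D_{16}^+$ for $x$.

Fix an elliptic curve $E$ over $\C$ with $J\neq0,1$. For $m\geq1$, let $E_m$ be
the Tate curve over $K$ with parameter $t^{2m}$, and let $S_m$ be the Inose
surface of $E\times E_m$ over $K$.

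\begin{prop}\label{prop_inose}
Let $f_0\colon S_1\dashrightarrow S_d$ be a rational cover of degree $d$. Then
$\Mon(f_0)$ contains a $d$-cycle, and $f_0^*u$ has degree at least $2d$ on a
general fiber of $x\colon S_1\to\proj^1$.
\end{prop}
\begin{proof}
The invariant of $E_m$ has valuation $-2m$. After rescaling $x$ and $y$, the
equation of $S_m$ becomes
\[y^2=x^3+Ax+B+\theta(u+u^{-1}),\qquad v(\theta)=m,\]
where $A,B$ are integral and $y^2=x^3+\bar Ax+\bar B$ is the curve $E$. Consider
the Weierstrass model
\[y^2=x^3+Aw_0^4x+w_0^5(Bw_0+w_1+w_2)\]
over the conic $w_1w_2=\theta^2w_0^2$, where $w_1/w_0=\theta u$. Its special fiber
consists of two rational elliptic surfaces, each with one $E_8$ point, glued along
the smooth fiber $E$. Near $E$ the model is smooth over the conic. Away from $E$
the special fiber has only rational double points, so the pair is purely log
terminal there by inversion of adjunction. Thus this is a good model, with
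$\sigma=dx\wedge du/(yu)$, and its log canonical places are the monomial
valuations along $E$.

The essential valuations of $S_m$ are therefore the $v_s$, for
$s\in[-m,m]\cap\Q$, given by
\begin{equation}\label{eq_vs}
v_s\Bigl(\sum_ic_iu^i\Bigr)=\min_i\,(v(c_i)+is),\qquad c_i\in K[x]\oplus K[x]y,
\end{equation}
where $v(c_i)$ is the least valuation of a coefficient of $c_i$. For $s=\pm m$,
the residue field is that of a rational surface. For $|s|<m$, it is
$\C(E)(\bar u)$, where $\bar u$ is the residue of $u/t^s$, and
$\bar\sigma=(d\bar x/\bar y)\wedge(d\bar u/\bar u)$.

By Lemma \ref{lem_weight}, the valuation $v_s$ of $S_1$ restricts to a valuation
$v_{\varphi(s)}$ of $S_d$, and
\[\varphi\colon[-1,1]\cap\Q\to[-d,d]\cap\Q\]
is surjective. Since $\varphi(s)=v_s(f_0^*u)$, formula \eqref{eq_vs} shows that
$\varphi$ extends to a continuous piecewise affine function on $[-1,1]$, with
rational breakpoints.

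Suppose that $s$ is rational and $|\varphi(s)|<d$. Then $\C(v_s)$ contains the
function field of an elliptic curve, so $|s|<1$. The residue extension is given by
a rational cover of $E\times\mathbb G_m$ by itself, necessarily of the form
\[(z,\bar u)\longmapsto\bigl(\psi(z),V(z,\bar u)\bigr).\]
It multiplies $\bar\sigma$ by a nonzero constant, so
$\partial\log V/\partial\log\bar u$ is a nonzero constant. Hence
$V=c(z)\bar u^{\,r}$ for an integer $r\neq0$. By \eqref{eq_vs}, the two slopes of
$\varphi$ at $s$ are the order of zero of $V$ at $\bar u=0$ and its order of pole
at $\bar u=\infty$. So $\varphi$ is affine of slope $r$ near $s$.

It follows that each component of the nonempty set $\varphi^{-1}(-d,d)$ is an open
interval in $(-1,1)$, which $\varphi$ maps affinely onto $(-d,d)$. Thus
$|r|\geq d$. The residue degree is $|r|\deg\psi$, and it is at most $d$. So
$|r|=d$ and $\psi$ is an isomorphism. The residue extension is then cyclic of
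degree $d$, and Lemma \ref{lem_weight} gives a $d$-cycle in $\Mon(f_0)$.

Finally, $\bar x$ and $V$ are algebraically independent, so the residue field of
$v_s$ on $K(x,f_0^*u)$ is $\C(\bar x,V)$. Therefore
\[[K(S_1):K(x,f_0^*u)]\geq[\C(E)(\bar u):\C(\bar x,V)]=2d.\qedhere\]
\end{proof}

\section{Proof of Theorems \ref{thm_lower} and \ref{thm_main}}\label{sec_end}

\begin{proof}[Proof of Theorem \ref{thm_lower}]
Put $n=g-1$ and use the notation of Proposition \ref{prop_lattice}. Write
$f^*H=\ell H'$. Since $H'^2=dH^2$, we have $\nu(f)=\ell\sqrt d$.

\emph{Step 1: spreading out.} By considering graphs in relative Hilbert schemes,
we can place all rational covers between K3 surfaces of Picard rank one in
countably many families over smooth irreducible bases. After stratifying, we may
assume that in each family $f^*$ is a morphism of local systems, and that the
degree and the monodromy group are constant. As $X$ is very general, $f$ belongs
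to such a family whose base $B$ dominates $\Fcal_g$.

Let $\mathcal D$ be the connected component of the period domain of $T=H^\perp$
containing the period of $X$. Consider the holomorphic map
\[\Pi\colon\mathcal D\to\Fcal_g\times\Fcal_{nd+1},\qquad
\omega\mapsto([\omega],[f^*\omega]).\]
The image of $B$ in this product contains the image under $\Pi$ of a nonempty open
subset of $\mathcal D$. By analytic continuation, its Zariski closure contains
$\Pi(\mathcal D)$.

\emph{Step 2: choice of a limit.} Choose an isomorphism of fields $K\simeq\C$, and
use it to regard the $K$-curves $E,E_1,E_d$ as complex elliptic curves. Let $X_0$
and $Y_0$ be the complex surfaces obtained in this way from $S_d$ and $S_1$. The
$d$-th power map gives an isogeny $E_1\to E_d$ of degree $d$. By Proposition
\ref{prop_lattice}(2), we can identify
\[T_0=H_1(E,\Z)\otimes H_1(E_d,\Z),\qquad
f_*T_0'=H_1(E,\Z)\otimes H_1(E_1,\Z).\]
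Let $\omega\in T_0\otimes\C$ be the period of $E\times E_d$. We may assume
$\omega\in\mathcal D$, because the isometry
$\mathrm{diag}(1,-1)\otimes\mathrm{diag}(1,-1)$ of $T_0$ preserves $f_*T_0'$ and
exchanges the two components of the period domain.

Let $\Phi,O$ be the fiber and the section of $u$ on $X_0$, and let $\Phi',O'$ be
the fiber and the section of $x$ on $Y_0$. The classes
\[L=(O+\Phi)+n\Phi,\qquad L'=a(O'+\Phi')+bd\,\Phi'\]
are nef, since $n\geq1$ and $bd\geq a$. The decompositions of Proposition
\ref{prop_lattice} match, summand by summand, those defined by these two
fibrations. Hence
\[\Pi(\omega)=\bigl([X_0,L],[Y_0,L']\bigr).\]

\emph{Step 3: specializing the cover.} By Step 1, there is a punctured formal arc
in $B$ whose image tends to $\Pi(\omega)$. After a finite base change, the two
families over it extend to polarized families whose special fibers are the
projective models of $(X_0,L)$ and $(Y_0,L')$. These are good models. Their
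special fibers have only rational double points, so each model has a single
essential valuation, namely that of its special fiber. Lemma \ref{lem_weight}
now gives a rational cover
\[f_0\colon Y_0\dashrightarrow X_0\]
of degree $d$, with $\Mon(f_0)\subset\Mon(f)$.

Lift a basis of $H^0(X_0,3L)$ to the family and pull it back by the cover. We get
sections of $3\ell H'$ whose ratios are units along the special fiber. After a
common rescaling, they restrict to nonzero sections of $3\ell L'$. These define
the composition of $f_0$ with the morphism given by $|3L|$. So for a general fiber
$\Phi'$,
\[L\cdot f_{0*}\Phi'\leq\ell\,L'\cdot\Phi'=\ell a.\]

\emph{Step 4: conclusion.} Through the isomorphism of Step 2, Proposition
\ref{prop_inose} applies to $f_0$. It gives a $d$-cycle in $\Mon(f)$, and the
inequality $\Phi\cdot f_{0*}\Phi'\geq2d$. Since $f_0(\Phi')$ moves, we have
$O\cdot f_{0*}\Phi'\geq0$. Thus $\ell a\geq2d(n+1)>2dab$, and
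$\nu(f)=\ell\sqrt d>2b\,d^{3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Suppose that such a cover $f\colon Y\dashrightarrow X$ exists. Every field between
$\C(X)$ and $\C(Y)$ has Kodaira dimension zero, so it is the function field of a
K3 surface of Picard rank one. Replace $\C(Y)$ by a minimal intermediate field
other than $\C(X)$. The new degree divides the old one, and $\Mon(f)$ is now
primitive.

By Theorem \ref{thm_lower}, $\Mon(f)$ contains a $d$-cycle. By Schur's theorem
\cite[Theorem 25.3]{Wie}, a primitive group of composite degree $d$ containing a
$d$-cycle is $2$-transitive. So Theorem \ref{thm_upper} applies, and together the
two theorems give $2b<17$.

Thus $g-1=ab$ with $a,b$ coprime and $a\leq b\leq8$. Then $g-1\leq56$, and no prime
power $\geq9$ divides $g-1$. This contradicts the hypothesis.
\end{proof}

\end{document}
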